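\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}


\begin{document}

\title[Multipliers beyond optimal control]{Fourier multipliers beyond optimal control by maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Fourier multiplier which is bounded on $L^p(\R)$ for every $1<p<\infty$, but which is not controlled, via general weighted $L^2$ inequalities, by any maximal operator bounded on $L^2$. The only property of a maximal operator that we use is that it preserves order. We also determine the exponents $2\leq p\leq q\leq\infty$ for which every $L^p-L^q$ multiplier bound can be derived from a bound for a controlling maximal operator: this is so exactly when $p=2$ or $q=\infty$. For operators that need not commute with translations the method can fail at every exponent. Consequences are drawn for extrapolation theory and for oscillatory multipliers.
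\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $T_m$ be the convolution operator with Fourier multiplier $m$. An operator $\M$ acting on weights is said to \emph{control} $T_m$ if
\begin{equation}\label{control}
\int|T_mf|^2w\leq\int|f|^2\M w
\end{equation}
for all functions $f$ and weights $w$. In this case H\"older's inequality gives
\begin{equation}\label{duality}
\|T_m\|_{L^p\to L^q}^2\leq\|\M\|_{L^{(q/2)'}\to L^{(p/2)'}},\qquad p,q\geq2.
\end{equation}
Since the work of A. C\'ordoba and C. Fefferman \cite{CF} and Stein \cite{S} in the 1970s, it has been a guiding principle that the bounds for a multiplier should be explained in this way, with $\M$ a maximal operator. Bennett \cite{B} calls $\M$ \emph{optimal} if \eqref{duality} recovers the best Lebesgue space bounds for $T_m$, and proposes to study the ``map'' from a multiplier to its optimal controlling maximal operator.

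There is a good deal of evidence for the principle. Calder\'on--Zygmund operators are controlled by a multiple of the third iterate of the Hardy--Littlewood maximal operator $M$; see Wilson \cite{W} and P\'erez \cite{P}. Wide classes of oscillatory multipliers are optimally controlled by fractional maximal operators over approach and escape regions \cite{BH}, \cite{B}, \cite{BB}; see also \cite{V}. For certain polygonal multipliers, A. C\'ordoba and R. Fefferman \cite{CRF} showed that, under an auxiliary hypothesis, one may even pass back from the multiplier bound to a maximal bound.

Some prominent candidates for $\M$ have recently been eliminated. The weighted extension conjectures of Stein and Mizohata--Takeuchi are false \cite{Cairo}, indeed by a power of the scale \cite{six}, and Rubio de Francia's square function is not controlled by a multiple of $M$ \cite{SS}, \cite{K}. Each of these results concerns a particular candidate, and leaves open the possibility that a larger maximal operator will do. For the square function this is indeed what happens; see \cite{FA}.

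There is also an abstract reason to expect that some choice of $\M$ always works. By a theorem of Rubio de Francia (see \cite{RdF} and \cite[Chapter VI]{GR}), if a linear operator $T$ is bounded from $L^p$ to $L^q$ with $2<p,q<\infty$, then for each weight $w$ there is a weight $W$ such that\footnote{We write $A\lesssim B$ if $A\leq cB$, where $c$ depends only on the Lebesgue exponents involved unless stated otherwise. It is important that $c$ never depends on the parameters of our constructions.}
\begin{equation}\label{rubio}
\int|Tf|^2w\leq\int|f|^2W\quad\text{and}\quad\|W\|_{(p/2)'}\lesssim\|T\|_{L^p\to L^q}^2\|w\|_{(q/2)'}.
\end{equation}
The weight $W$ comes from a minimax argument. The question is whether it can be produced from $w$ by anything resembling a maximal operator. In this paper we show that in general it cannot.

\subsection*{The class of controlling operators}
A weight is a nonnegative measurable function. An \emph{order-preserving control} of $T$ is a map $\M$ from weights to measurable functions with values in $[0,\infty]$ such that
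\[
w_1\leq w_2\quad\Longrightarrow\quad\M w_1\leq\M w_2\ \text{ a.e.},
\]
and such that $\int|Tf|^2w\leq\int|f|^2\M w$ whenever $f$ and $w$ are bounded and compactly supported. Any supremum of positive linear operators preserves order, as do the operators $w\mapsto(Mw^s)^{1/s}$, their Orlicz variants, and all sums and compositions of these. We do not assume that $\M$ is sublinear, homogeneous or translation-invariant.

Our main result is the following.

\begin{theorem}\label{main}
There is a multiplier $m$, with compactly supported kernel, such that
\begin{itemize}
\item[(a)] $T_m$ is bounded on $L^p(\R)$ for every $1<p<\infty$;
\item[(b)] for every order-preserving control $\M$ of $T_m$ there is a compactly supported weight $w\in L^2(\R)$ for which $\M w$ is not locally integrable.
\end{itemize}
\end{theorem}

In particular no such $\M$ is bounded on $L^s$ for any $1\leq s\leq2$. Thus none of the bounds in (a) with $p\geq4$ can be obtained from a maximal operator through \eqref{duality}.

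Our second result settles the question for each fixed pair of exponents.

\begin{theorem}\label{classification}
Let $2\leq p\leq q\leq\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] Every $L^p(\R)-L^q(\R)$ multiplier has an order-preserving control which is bounded from $L^{(q/2)'}$ to $L^{(p/2)'}$.
\item[(b)] Either $p=2$ or $q=\infty$.
\end{itemize}
\end{theorem}

Without translation-invariance the failure is complete.

\begin{theorem}\label{general}
There is a linear operator $T$, bounded on $L^p([0,1])$ for every $1<p<\infty$, with the following property. For every order-preserving control $\M$ of $T$ there is a weight $w$, belonging to $L^s$ for all $s<\infty$, for which $\M w$ is not integrable.
\end{theorem}

\subsubsection*{Remarks}
\begin{itemize}
\item[(i)] The counterexamples extend to $\R^n$. Tensor the kernel with a bump function equal to $1$ on $[-1,1]^{n-1}$, and let $Q=[0,1]^{n-1}$. If $\M$ controls the resulting operator, then $w\mapsto\int_Q\M(w\otimes\chi_Q)(\cdot,y)\,dy$ controls the original one.
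\item[(ii)] In view of \eqref{rubio}, some hypothesis on $\M$ is needed. Operators which involve frequency projections of the weight, as in \cite{CS} and \cite{LRS}, need not preserve order and are not excluded. Our own upper bounds exploit cancellation in the weight in a similar way.
\item[(iii)] Our multipliers are built for the purpose. We make no claim about the Bochner--Riesz or ball multipliers, and we do not know whether $L^2$ may be replaced by $L^s$ with $s>2$ in Theorem \ref{main}.
\end{itemize}

The mechanism is easy to describe. On a product of $d$ groups consider the average of $d$ translations, each acting in a different variable. Let $E_v$ be a small set depending only on the $v$th variable. Just one of the translations moves $E_v$, so a weight $W$ associated with $w=\chi_{E_v}$ in \eqref{rubio} need only have size $d^{-2}$ on the translate of $E_v$. The smaller set $E_1\cap\cdots\cap E_d$ is moved by all $d$ translations. Their contributions add coherently, and $W$ must now have size $d^{-1}$ on a typical translate. An order-preserving control passes this larger requirement on to the sets $E_v$, and so loses a factor of $d$. To make the loss visible in norm we superpose many such operators along the edges of a hypergraph of large girth.

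\subsubsection*{Organisation of the paper}
Section \ref{appl} gives two consequences of Theorem \ref{main}. The square function estimates behind our upper bounds are in Section \ref{square}. Theorem \ref{main} is proved in Section \ref{proofmain}, Theorem \ref{general} in Section \ref{proofgeneral}, and Theorem \ref{classification} in Section \ref{proofclass}.

\section{Applications and interpretations}\label{appl}

\subsection{Weight classes and extrapolation}
Given a collection $\mathcal B$ of open sets of finite measure, let $M_{\mathcal B}$ be the corresponding maximal operator. Extrapolation theory derives $L^p$ bounds from bounds that are uniform over the Muckenhoupt classes of such a basis; see \cite{CMP}. The multiplier of Theorem \ref{main} lies outside this theory, however the basis is chosen.

\begin{corollary}
Let $m$ be as in Theorem \ref{main}, and suppose that $M_{\mathcal B}$ is bounded on $L^2(\R)$. Then there is a constant $A$ such that $T_m$ is not uniformly bounded on $L^2(w)$ over the weights satisfying $M_{\mathcal B}w\leq Aw$.
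\end{corollary}

\begin{proof}
Take $A>\|M_{\mathcal B}\|_{L^2\to L^2}$ and form the Rubio de Francia iteration $\mathcal Rw=\sum_{k\geq0}A^{-k}M_{\mathcal B}^kw$. The operator $\mathcal R$ preserves order and is bounded on $L^2$. Moreover $w\leq\mathcal Rw$ and $M_{\mathcal B}\mathcal Rw\leq A\mathcal Rw$. A uniform bound would therefore make a multiple of $\mathcal R$ a control of $T_m$, contradicting Theorem \ref{main}.
\end{proof}

\subsection{Oscillatory multipliers and dispersive equations}
The optimal controls in \cite{B} and \cite{BB} apply to the propagators of many dispersive equations. They have no counterpart for general dispersion relations.

\begin{corollary}
There is a smooth function $\phi:\R\to\R$ such that $e^{it\phi}$ is an $L^p(\R)$ multiplier for all $t\in\R$ and $1<p<\infty$, while $e^{i\phi}$ has property (b) of Theorem \ref{main}.
\end{corollary}

\begin{proof}
The multipliers for which (b) fails form a vector space. Hence (b) holds for a nonzero multiple $\mu$ of either $\operatorname{Re}m$ or $\operatorname{Im}m$, and we may take $\|\mu\|_\infty<1$. By Proposition \ref{transfer} below, $\mu$ is a limit of Fourier transforms of integrable functions in the commutative Banach algebra of $L^p$ multipliers. Its spectral radius there is therefore at most $\|\mu\|_\infty$. It follows that $\phi=\arcsin\mu$ and all the functions $e^{it\phi}$ belong to this algebra. Since $2i\mu=e^{i\phi}-e^{-i\phi}$, one of $\pm\phi$ is as required.
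\end{proof}

\section{Weighted inequalities for a hypergraph square function}\label{square}

All finite sets on which we integrate carry the uniform probability measure, and $|E|$ denotes the measure of $E$. For a finite family of linear operators $\T=(T_i)$, let $\|\T\|_{p,q}$ be the best constant in
\[
\Bigl\|\Bigl(\sum_i|T_if_i|^2\Bigr)^{1/2}\Bigr\|_q\leq\|\T\|_{p,q}\Bigl\|\Bigl(\sum_i|f_i|^2\Bigr)^{1/2}\Bigr\|_p.
\]
We estimate this quantity by duality, as in \eqref{duality}. If for every weight $w$ there is a weight $W$ with $\|W\|_{(p/2)'}\leq\Lambda\|w\|_{(q/2)'}$ and $\int|T_if|^2w\leq\int|f|^2W$ for all $i$ and $f$, then $\|\T\|_{p,q}^2\leq\Lambda$.

Let $X=\prod_{v\in V}X_v$ be a finite product of finite sets. For $S\subseteq V$ let $\E_S$ denote averaging over the variables outside $S$, and write $\E=\E_\emptyset$. For a function $w$ on $X$ put
\[
w_v=\E_{\{v\}}w-\E w,\qquad w^*=\max_{v\in V}|w_v|,\qquad L_Sw=\sum_{v\in S}w_v,
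\]
and let $R_S=\E_S(I-\E-L_V)$. The operators $\E_S$, $L_S$ and $R_S$ are self-adjoint and commute, and
\begin{equation}\label{hoeffding}
\E_Sw=\E w+L_Sw+R_Sw.
\end{equation}
This splits the Hoeffding decomposition \cite{H} of $\E_Sw$ into its constant, linear and higher order parts.

Let $\Sc$ be a collection of subsets of $V$, called edges. A \emph{cycle} of length $k\geq2$ consists of distinct edges $S_1,\dots,S_k$ and distinct vertices $v_1,\dots,v_k$ with $v_i\in S_i\cap S_{i+1}$, the indices being taken modulo $k$. The \emph{girth} of $\Sc$ is the least length of a cycle. In particular, girth greater than $2$ means that two edges share at most one vertex.

The main result of this section is that, when the girth is large, only the linear part of a weight matters.

\begin{proposition}\label{reduction}
Let $2\leq p<\infty$ and suppose that $\Sc$ has girth greater than $p$. Let $\T=(T_S)_{S\in\Sc}$ be positive linear operators with $T_S=\E_ST_S$ and $T_S1=T_S^*1=1$. Suppose that for every $1<r\leq2$ and every weight $w$ there is a weight $W$ such that $\|W\|_r\leq C_r\|w\|_r$ and
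\begin{equation}\label{linearhyp}
\int|T_Sf|^2|L_Sw|\leq\int|f|^2W\quad\text{for all $S\in\Sc$ and all $f$.}
\end{equation}
Then $\|\T\|_{p,p}$ is bounded in terms of $p$ and the constants $C_r$ alone.
\end{proposition}

The bound does not depend on the size of the edges, and this will be essential. We need two lemmas. The boundedness of $L_V$ in the first is well known.

\begin{lemma}\label{linear}
For $1<r<\infty$ we have $\|L_Vw\|_r+\|w^*\|_r\lesssim\|w\|_r$. If $1<r\leq2$ and $\Sc$ has girth greater than $2$, then also
\[
\bigl\|\max_{S\in\Sc}|L_Sw|\bigr\|_r\lesssim\|w\|_r.
\]
\end{lemma}

\begin{proof}
We may assume that $w$ is real. The functions $w_v$ are independent and have mean zero. For $r\geq2$, Rosenthal's inequality \cite{R} gives
\[
\|L_Vw\|_r\lesssim\Bigl(\sum_v\|w_v\|_2^2\Bigr)^{1/2}+\Bigl(\sum_v\|w_v\|_r^r\Bigr)^{1/r}\lesssim\|w\|_r,
\]
where the last step follows from orthogonality and interpolation between $r=2$ and $r=\infty$. By duality $L_V$ is also bounded for $1<r<2$. The Marcinkiewicz--Zygmund inequality for independent functions now yields
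\begin{equation}\label{MZ}
\|w^*\|_r\leq\Bigl\|\Bigl(\sum_vw_v^2\Bigr)^{1/2}\Bigr\|_r\lesssim\|L_Vw\|_r\lesssim\|w\|_r.
\end{equation}

For the last assertion let $\epsilon_v$ be independent random signs and let $c_v\in\R$. Since a pair of vertices lies in at most one edge,
\[
\E_\epsilon\max_S\Bigl|\sum_{v\in S}\epsilon_vc_v\Bigr|^2\leq\sum_vc_v^2+\Bigl(\sum_S\E_\epsilon\Bigl|\sum_{\substack{u,v\in S\\u\neq v}}\epsilon_u\epsilon_vc_uc_v\Bigr|^2\Bigr)^{1/2}\leq(1+\sqrt2)\sum_vc_v^2.
\]
By the standard symmetrisation inequality, we may replace $w_v$ by $\epsilon_vw_v$ in $\|\max_S|L_Sw|\|_r$ at the cost of a factor of $2$. As $r\leq2$, the result follows from the last display and \eqref{MZ}.
\end{proof}

Let $\mathcal E$ denote the family $(\E_S)_{S\in\Sc}$.

\begin{lemma}\label{higher}
If $t\geq2$ is an even integer and $\Sc$ has girth greater than $t$, then
\[
\Bigl\|\Bigl(\sum_{S\in\Sc}|R_Sw|^2\Bigr)^{1/2}\Bigr\|_{t'}\lesssim\|\mathcal E\|_{t,t}\|w\|_{t'}.
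\]
\end{lemma}

\begin{proof}
We use a theorem of Gressman, Pierce, Roos and Yung \cite[Theorem 1]{GPRY}: if finitely many real functions $g_j\in L^t$ satisfy $\int g_{j_1}\cdots g_{j_t}=0$ whenever the indices are all distinct, then $\|\sum g_j\|_t\lesssim\|(\sum g_j^2)^{1/2}\|_t$.

Among any $t$ distinct edges there is one which meets the union of the others in at most one vertex. Otherwise the incidence graph of these edges and their shared vertices would have minimum degree at least $2$, and would provide a cycle of length at most $t$. Also $\E R_S=\E_{\{v\}}R_S=0$ for every $v$. Integrating first in the unshared variables of such an edge, we see that the theorem applies to $g_S=R_Sf_S$, for any real functions $f_S$. Hence
\[
\Bigl\|\sum_SR_Sf_S\Bigr\|_t\lesssim\Bigl\|\Bigl(\sum_S|\E_S(I-\E-L_V)f_S|^2\Bigr)^{1/2}\Bigr\|_t\lesssim\|\mathcal E\|_{t,t}\Bigl\|\Bigl(\sum_S|f_S|^2\Bigr)^{1/2}\Bigr\|_t,
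\]
since the single operator $I-\E-L_V$ is bounded on $L^t$, and so on $L^t(\ell^2)$. The lemma follows by duality.
\end{proof}

\subsection*{Proof of Proposition \ref{reduction}}
We use a bootstrapping argument of the kind introduced by Nagel, Stein and Wainger \cite{NSW}. The function $|T_Sf|^2$ depends only on the variables in $S$, and is at most $T_S|f|^2$. So by \eqref{hoeffding},
\begin{equation}\label{three}
\int|T_Sf|^2w\leq\|w\|_1\int|f|^2+\int|T_Sf|^2|L_Sw|+\int|f|^2\,T_S^*|R_Sw|.
\end{equation}
Let $t$ be a power of $2$ with $2\leq t\leq p$. By duality and Lemma \ref{higher},
\[
\bigl\|\max_ST_S^*|R_Sw|\bigr\|_{t'}\leq\|\T\|_{t,t}\Bigl\|\Bigl(\sum_S|R_Sw|^2\Bigr)^{1/2}\Bigr\|_{t'}\lesssim\|\T\|_{t,t}\|\mathcal E\|_{t,t}\|w\|_{t'}.
\]
Together with \eqref{linearhyp} and \eqref{three} this gives
\begin{equation}\label{boot}
\|\T\|_{2t,2t}^2\lesssim1+C_{t'}+\|\T\|_{t,t}\|\mathcal E\|_{t,t}.
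\end{equation}
By Lemma \ref{linear}, the family $\mathcal E$ itself satisfies the hypotheses of the proposition, with $W=\max_S|L_Sw|$. Both families have norm at most $1$ when $t=2$. Applying \eqref{boot} to $\mathcal E$ and to $\T$ for $t=2,4,8,\dots$, and then interpolating, completes the proof.\qed

\section{The proof of Theorem \ref{main}}\label{proofmain}

We call a family of operators on a probability space \emph{$(\varepsilon,\kappa)$-spreading} if, for every order-preserving $\M$ which controls all of its members, there is a set $E$ with
\[
|E|\leq\varepsilon\quad\text{and}\quad\int\M\chi_E\geq\kappa.
\]

\subsection*{From finite groups to the line}

\begin{proposition}\label{transfer}
Let $1\leq s<\infty$. For each $j\geq1$ let $\T_j$ be a finite $(\varepsilon_j,\kappa_j)$-spreading family of convolution operators on a finite cyclic group, where $\kappa_j\varepsilon_j^{-1/s}\to\infty$. Suppose that the set $\Pi$ of pairs $2\leq p\leq q<\infty$ with $\sup_j\|\T_j\|_{p,q}<\infty$ is nonempty. Then there is a convolution operator $T$ on $\R$, with compactly supported kernel, such that
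\begin{itemize}
\item[(a)] for each $(p,q)\in\Pi$, $T$ is bounded from $L^p$ to $L^q$, and is a norm limit of convolution operators with integrable kernels;
\item[(b)] for every order-preserving control $\M$ of $T$ there is a weight $w\in L^s$, supported in $[0,1]$, with $\int_0^1\M w=\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a single operator.} Let $\T=(T_i)$ be an $(\varepsilon,\kappa)$-spreading family of convolution operators on a cyclic group $G$. Let $Y=\prod_i\Z_{\pi_i}$, where the $\pi_i$ are distinct primes not dividing the order of $G$, so that $G\times Y$ is cyclic. The characters $\gamma_i(y)=\exp(2\pi\sqrt{-1}\,y_i/\pi_i)$ are independent and have mean zero. Define a convolution operator on $G\times Y$ by
\begin{equation}\label{single}
Uf(x,y)=\sum_i\gamma_i(y)T_if_i(x),\qquad f_i(x)=\int_Yf(x,y)\overline{\gamma_i(y)}\,dy.
\end{equation}
Khintchine's and Bessel's inequalities give $\|U\|_{L^p\to L^q}\lesssim\|\T\|_{p,q}$ for $2\leq p\leq q<\infty$. If $\M$ controls $U$, then testing on the functions $f\otimes\gamma_i$ shows that $w\mapsto\int_Y\M(w\otimes1)(\cdot,y)\,dy$ controls every $T_i$. Hence $U$ is $(\varepsilon,\kappa)$-spreading.

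\emph{Step 2: an operator on the line.} Identify $G\times Y$ with $\Z_\nu$ and write $Ug(n)=\sum_{l\in\Z_\nu}k(l)g(n-l)$. Let $\varphi=2\nu\chi_{[0,1/(2\nu))}$, and define the $1$-periodic function
\[
K^\circ(x)=\sum_{l\in\Z}k(l)\varphi(x-l/\nu).
\]
For $f$ on $\R/\Z$ we have $K^\circ*f(\theta+n/\nu)=Ug_\theta(n)$, where $g_\theta(n)=\varphi*f(\theta+n/\nu)$. By Jensen's inequality $\|g_\theta\|_p\leq2\|f\|_p$ for every $\theta$. So convolution with $K^\circ$ maps $L^p(\R/\Z)$ to $L^q(\R/\Z)$ with norm at most $2\|U\|_{L^p\to L^q}$.

Fix $\eta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $K=\eta K^\circ$. Writing $\eta(x-y)$ as a Fourier integral, we see that convolution with $K$ obeys the same bound, up to a factor $\|\widehat\eta\|_1$, between any two unit intervals. Since $K$ is supported in $[-2,2]$ and $p\leq q$, it follows that
\begin{equation}\label{linebound}
\|K*f\|_{L^q(\R)}\lesssim\|\T\|_{p,q}\|f\|_{L^p(\R)}.
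\end{equation}

Next, given $g$ on $\Z_\nu$, let $f$ equal $g(n)$ on the left half of $J_n=[n/\nu,(n+1)/\nu)$ for $0\leq n<\nu$, and vanish elsewhere. For $x\in J_n$ we have $K*f(x)=Ug(n)\tau(\nu x-n)$, where $\tau(x)=1-|2x-1|$ satisfies $\int_0^1\tau^2=1/3$. Regard weights on $\Z_\nu$ as step functions on $[0,1)$. If $\M$ controls $f\mapsto K*f$, viewed as an operator on $[0,1]$, then the operator taking $w$ to $n\mapsto3\nu\int_{J_n}\M w$ controls $U$. Thus $f\mapsto K*f$ is $(\varepsilon,\kappa/3)$-spreading on $[0,1]$.

\emph{Step 3: summation.} Let $\ell_j=10^{-j}$. Passing to a subsequence, we may assume that $\kappa_j\varepsilon_j^{-1/s}\geq\ell_j^{-7}$. Let $K_j$ be the kernel associated with $\T_j$ in Step 2, and let $T$ be convolution with
\[
\sum_{j\geq1}\ell_jK_j(4+x/\ell_j).
\]
For $(p,q)\in\Pi$, scaling and \eqref{linebound} show that the $j$th term has operator norm $O(\ell_j)$. This proves (a).

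The $j$th term is supported in $[-6\ell_j,-2\ell_j]$, and these intervals are disjoint. So if $f$ is supported in $[0,1]$ and $f^{(j)}(y)=f(y/\ell_j-4)$, then
\[
Tf^{(j)}(\ell_jx)=\ell_j^2\,K_j*f(x),\qquad x\in[0,1].
\]
Let $\M$ be an order-preserving control of $T$ and put $\lambda_j=\ell_j\varepsilon_j^{-1/s}$. By the last identity,
\[
\M_jw(y)=\lambda_j^{-1}\ell_j^{-4}\,\M\bigl(\lambda_jw(\cdot/\ell_j)\bigr)\bigl(\ell_j(y+4)\bigr)
\]
is an order-preserving control of $f\mapsto K_j*f$ on $[0,1]$. Hence there is a set $E_j\subseteq[0,\ell_j]$ with $|E_j|\leq\varepsilon_j$ and
\[
\int_0^1\M(\lambda_j\chi_{E_j})\geq\tfrac13\lambda_j\ell_j^5\kappa_j\geq\tfrac13\ell_j^{-1}.
\]
The weight $w=\sum_j\lambda_j\chi_{E_j}$ satisfies $\|w\|_s\leq\sum_j\ell_j$, and (b) follows because $\M$ preserves order.
\end{proof}

\subsection*{The model family}
We begin with a standard construction.

\begin{lemma}\label{graph}
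Let $d,N\geq2$, and fix a finite set of colours. There is a finite set $V$ and a coloured collection $\Sc$ of $d$-element subsets of $V$, of girth greater than $d$, such that every vertex lies in exactly $N$ edges of each colour.
\end{lemma}

\begin{proof}
Form the free product of copies of $\Z_d$, with $N$ factors for each colour. This group is residually finite \cite{G}. It therefore has a finite quotient $V$ in which no reduced word with between $1$ and $d$ syllables is trivial. Let the edges be the left cosets of the images of the factors. Distinct edges that meet come from different factors. So a cycle of length $k\leq d$ would give the reduced word $(v_1^{-1}v_2)\cdots(v_k^{-1}v_1)$, which is trivial in $V$.
\end{proof}

Fix integers $d,H\geq2$. Apply Lemma \ref{graph} with $N=2^8d(2H)^d$ and colours $0,1,\dots,H-1$, and let $h(S)$ be the colour of $S$. Choose distinct primes $n_v\geq16dH$, so that
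\[
G=\prod_{v\in V}\Z_{n_v}
\]
is cyclic. Let $k_v=\lfloor n_v/H\rfloor$, and let $e_v\in G$ have $v$th coordinate $k_v$ and all others zero. Our family $\T=(T_S)_{S\in\Sc}$ consists of the convolution operators
\begin{equation}\label{model}
T_Sf(x)=\frac1d\sum_{v\in S}\E_Sf\bigl(x+h(S)e_v\bigr).
\end{equation}

\subsection*{The upper bound}
For a weight $w$ on $G$ put
\[
w_S^*=\max_{v\in S}|w_v|,\qquad F_S^\pm(x)=\sum_{v\in S}\bigl|w_v\bigl(x\pm h(S)e_v\bigr)\bigr|.
\]
The next lemma contains the gain of $1/d$ that an order-preserving control cannot exploit.

\begin{lemma}\label{oneedge}
Let $S\in\Sc$ and $h=h(S)$. For any functions $g_v$ on $G$,
\begin{multline*}
\int\Bigl|\frac1d\sum_{v\in S}g_v(x+he_v)\Bigr|^2|L_Sw(x)|\,dx\\
\leq\frac1d\sum_{v\in S}\int|g_v(x)|^2\Bigl(2|L_Sw(x)|+4w_S^*(x)+\frac2d|w_v(x-he_v)|\Bigr)dx.
\end{multline*}
\end{lemma}

\begin{proof}
Fix $x$, write $x^v=x+he_v$, and choose $u\in S$ for which $|w_u(x)|$ is largest. Separating the term $v=u$ before applying the Cauchy--Schwarz inequality gives
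\[
\Bigl|\frac1d\sum_{v\in S}g_v(x^v)\Bigr|^2\leq\frac2d\sum_{v\in S\setminus\{u\}}|g_v(x^v)|^2+\frac2{d^2}|g_u(x^u)|^2.
\]
Since $x$ and $x^v$ differ only in the $v$th coordinate,
\[
|L_Sw(x)|\leq|L_Sw(x^v)|+w_S^*(x^v)+|w_v(x)|.
\]
If $v\neq u$ we have in addition $|w_v(x)|\leq|w_u(x)|=|w_u(x^v)|\leq w_S^*(x^v)$. So the integrand on the left of the lemma is at most
\[
\frac1d\sum_{v\in S}|g_v(x^v)|^2\Bigl(2|L_Sw(x^v)|+4w_S^*(x^v)+\frac2d|w_v(x)|\Bigr).
\]
Now integrate, and change variables in each term.
\end{proof}

Take $g_v=\E_Sf$ for every $v$. The weight on the right depends only on the variables in $S$, so Jensen's inequality gives
\begin{equation}\label{keybound}
\int|T_Sf|^2|L_Sw|\leq\int|f|^2\bigl(2|L_Sw|+4w^*+2d^{-2}F_S^-\bigr).
\end{equation}

\begin{lemma}\label{far}
For $1\leq r<\infty$ we have $\|\max_SF_S^\pm\|_r\lesssim(d+H^{1/r})\|w^*\|_r$.
\end{lemma}

\begin{proof}
Let $\lambda=2\|w^*\|_r$, $u_v=|w_v|\chi_{\{|w_v|>\lambda\}}$ and $u=\sum_{v\in V}u_v$. With $\mathbf e=\sum_{v\in V}e_v$ we have
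\[
F_S^\pm(x)\leq d\lambda+\max_{0\leq h<H}u(x\pm h\mathbf e),
\]
so it suffices to show that $\|u\|_r\lesssim\|w^*\|_r$.

Let $J(x)$ be the number of $v$ with $u_v(x)\neq0$. By Chebyshev's inequality $J=0$ with probability at least $1/2$. As the $u_v$ are independent, this forces $\E J\leq\log2$, and hence $\E e^J\lesssim1$. We now use independence twice more. Since $u^r\leq J^{r-1}\sum_vu_v^r$, we have
\[
\E u^r\leq\E(1+J)^{r-1}\sum_v\E u_v^r\lesssim\sum_v\E u_v^r.
\]
On the other hand, $\E(w^*)^r\geq\sum_v\E(u_v^r\chi_{\{J=1\}})\geq\frac12\sum_v\E u_v^r$.
\end{proof}

By \eqref{keybound} and Lemmas \ref{linear} and \ref{far}, the family \eqref{model} satisfies \eqref{linearhyp} with
\begin{equation}\label{Cr}
C_r\lesssim1+d^{-2}H^{1/r}.
\end{equation}

\subsection*{The lower bound}
For $v\in S\in\Sc$ define
\[
E_v=\{x\in G:0\leq x_v<k_v\},\qquad E_S=\bigcap_{u\in S}E_u,\qquad D_{S,v}=E_S+h(S)e_v.
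\]
Note that $1/(2H)\leq|E_v|\leq1/H$.

\begin{lemma}\label{lower}
Suppose that the functions $W_v:G\to[0,\infty]$, $v\in V$, satisfy
\begin{equation}\label{testing}
\frac1{|E_S|}\Bigl(\int_{E_S}T_Sf\Bigr)^2\leq\int f^2\min_{v\in S}W_v
\end{equation}
for all $S\in\Sc$ and $f\geq0$. Then the average of $\int W_v$ over $v\in V$ is at least $1/(12d)$.
\end{lemma}

\begin{proof}
Let $\Omega_v=\{W_v\leq1/(8d)\}$, and put
\[
\theta_{S,v}=\frac{|\Omega_v\cap D_{S,v}|}{|D_{S,v}|},\qquad\theta_S=\frac1d\sum_{v\in S}\theta_{S,v}.
\]
Let $f$ be the characteristic function of $\bigcup_{v\in S}(\Omega_v\cap D_{S,v})$. The mean of $T_Sf$ over $E_S$ is the average over $v\in S$ of the means of $f$ over $D_{S,v}$, and so is at least $\theta_S$. Thus \eqref{testing} gives
\[
\theta_S^2|E_S|\leq\frac1{8d}\sum_{v\in S}|\Omega_v\cap D_{S,v}|=\frac18\theta_S|E_S|,
\]
whence $\theta_S\leq1/8$ for every $S$.

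Next fix $v$, and let $\rho_v$ be the average of $\chi_{D_{S,v}}/|D_{S,v}|$ over the $NH$ edges containing $v$. We claim that
\begin{equation}\label{flat}
\int(1-\rho_v)_+\leq\tfrac18.
\end{equation}
The sets $E_v+he_v$, $0\leq h<H$, are disjoint, and cover $G$ apart from a set of measure at most $H/n_v\leq1/16$. On $E_v+he_v$ we have
\[
\rho_v\geq\frac1N\sum_{S\ni v,\ h(S)=h}Z_S,\qquad\text{where}\quad Z_S=\prod_{u\in S\setminus\{v\}}\frac{\chi_{E_u}}{|E_u|}.
\]
The sets $S\setminus\{v\}$ are disjoint, so the $Z_S$ are independent of each other and of $x_v$. They have mean $1$ and variance at most $(2H)^d\leq2^{-8}N$. Their average is therefore within $1/16$ of $1$ in $L^1$, and \eqref{flat} follows.

By \eqref{flat},
\[
|\Omega_v|\leq\frac18+\int_{\Omega_v}\rho_v=\frac18+\frac1{NH}\sum_{S\ni v}\theta_{S,v}.
\]
The average over $v$ of the last term equals the average of $\theta_S$ over $\Sc$. Hence the average of $|\Omega_v|$ is at most $1/4$, and that of $\int W_v$ is at least $3/(32d)$.
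\end{proof}

Suppose that $\M$ preserves order and controls every $T_S$. Then $\M\chi_{E_S}\leq\min_{v\in S}\M\chi_{E_v}$, and so by the Cauchy--Schwarz inequality \eqref{testing} holds with $W_v=\M\chi_{E_v}$. Thus $\T$ is $(1/H,1/(12d))$-spreading.

To complete the proof of Theorem \ref{main}, take $H=\lceil d^2\log d\rceil$ and let $d\to\infty$. For each $r>1$ the constants \eqref{Cr} remain bounded. Proposition \ref{reduction} applies once $d\geq p$, so $\|\T\|_{p,p}$ remains bounded for each $2\leq p<\infty$. On the other hand $H^{1/2}/(12d)\to\infty$. Proposition \ref{transfer} with $s=2$ now provides the required multiplier, the bounds for $1<p<2$ following by duality.\qed

\section{Extension to general linear operators}\label{proofgeneral}

The operators \eqref{model} split a function into $d$ pieces, which accounts for the factor $1/d$ in Lemma \ref{lower}. If translation-invariance is not required, we may instead let an auxiliary variable select the translation.

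\subsection*{The proof of Theorem \ref{general}}
We keep the notation of Section \ref{proofmain}, and take $H=d$. For each edge $S$ introduce a variable $z_S$ ranging over $S$, and let $X=G\times\prod_{S\in\Sc}S$. Regard $z_S$ as a new vertex, and let $\widetilde S$ be $S$ with this vertex adjoined. This creates no new cycles. Writing $g(x,z_S)=\E_{\widetilde S}f$ and $h=h(S)$, define
\[
\widetilde T_Sf=\frac1d\sum_{v\in S}g(x+he_v,v),\qquad\text{so that}\quad\widetilde T_S^*f=\E_Sf(x-he_{z_S}).
\]
Both operators are positive, fix the constants, and produce functions of the variables in $\widetilde S$.

We verify \eqref{linearhyp} for both families. For a weight $w$ on $X$ we have $L_{\widetilde S}w=L_Sw+w_{z_S}$. For either operator, the $L^2(G)$ norm of the output does not depend on $z_S$. So the term $w_{z_S}$ contributes at most $2\|w\|_1\int|f|^2$. Lemma \ref{oneedge} with $g_v=g(\cdot,v)$ gives
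\[
\int|\widetilde T_Sf|^2|L_Sw|\leq\int|f|^2\bigl(2|L_Sw|+4w_S^*+2d^{-1}F_S^-\bigr),
\]
while a change of variables gives
\begin{align*}
\int|\widetilde T_S^*f|^2|L_Sw|&=\int|\E_Sf(x)|^2\,\frac1d\sum_{v\in S}|L_Sw(x+he_v)|\,dx\\
&\leq\int|f|^2\bigl(|L_Sw|+w_S^*+d^{-1}F_S^+\bigr).
\end{align*}
Since $H=d$, Lemmas \ref{linear} and \ref{far} show that \eqref{linearhyp} holds for both families with $C_r\lesssim1$. Form the operator $U_d$ from the family $(\widetilde T_S)$ as in \eqref{single}; its adjoint is formed in the same way from $(\widetilde T_S^*)$. By Proposition \ref{reduction} and duality,
\begin{equation}\label{allp}
\sup_d\|U_d\|_{L^p\to L^p}<\infty,\qquad1<p<\infty.
\end{equation}

For the lower bound, let $\M$ be an order-preserving control of all the $\widetilde T_S$. We repeat the proof of Lemma \ref{lower} with
\[
\Omega_v=\{\M\chi_{E_v}\leq1/8\}\quad\text{and}\quad\widetilde D_{S,v}=\{x\in D_{S,v},\ z_S=v\}
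\]
in place of the sets used there. The mean of $\widetilde T_Sf$ over $E_S$ is again the average of the means of $f$ over the sets $\widetilde D_{S,v}$, but now $|\widetilde D_{S,v}|=|E_S|/d$. Hence
\[
\theta_S^2|E_S|\leq\frac18\sum_{v\in S}|\Omega_v\cap\widetilde D_{S,v}|=\frac18\theta_S|E_S|.
\]
In the proof of \eqref{flat} each $Z_S$ acquires the independent factor $d\chi_{\{z_S=v\}}$, and its variance is at most $d(2H)^d=2^{-8}N$. As before, $|\Omega_v|\leq1/4$ for some $v$. So the family $(\widetilde T_S)$ is $(1/d,1/12)$-spreading, and by Step 1 of Proposition \ref{transfer} so is $U_d$.

Finally let $d_j=2^{j^2}$ and $I_j=(2^{-j},2^{1-j}]$. Identify the points of the space on which $U_{d_j}$ acts with the cells of a partition of $I_j$ into equal intervals. Let $T$ act on each $I_j$ by averaging over these cells and then applying $U_{d_j}$. By \eqref{allp}, $T$ is bounded on $L^p([0,1])$ for all $1<p<\infty$.

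If $\M$ is an order-preserving control of $T$, then the cell averages of $4^{-j}\M(4^jw)$ define one for $U_{d_j}$. So there are sets $A_j\subseteq I_j$ with $|A_j|\leq2^{-j^2}$ and $\int\M(4^j\chi_{A_j})\geq2^j/12$. The weight $w=\sum_j4^j\chi_{A_j}$ belongs to $L^s$ for all $s<\infty$, and $\int\M w=\infty$.\qed

\subsubsection*{Remark}
The gap between Theorems \ref{main} and \ref{general} may be genuine. Does every multiplier which is bounded on $L^p$ for all $1<p<\infty$ have an order-preserving control which is bounded on $L^s$ for some finite $s$, or even for every $s>2$? Our arguments do not decide this. Theorem \ref{general} shows that a positive answer would have to use translation-invariance.

\section{Proof of Theorem \ref{classification}}\label{proofclass}

\subsubsection*{Case 1: $p=2$ or $q=\infty$}
If $p=2$, H\"older's inequality allows us to take for $\M w$ the constant function $\|T_m\|_{L^2\to L^q}^2\|w\|_{(q/2)'}$. If $2<p<\infty$ and $q=\infty$, the kernel $K$ of $T_m$ belongs to $L^{p'}$, and by the Cauchy--Schwarz inequality
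\[
\M w(y)=\|K\|_{p'}^{p'}\int|K(x-y)|^{2-p'}w(x)\,dx
\]
controls $T_m$. It maps $L^1$ to $L^{(p/2)'}$ because $(2-p')(p/2)'=p'$. If $p=q=\infty$, then $K$ is a finite measure and we argue in the same way with its total variation.

\subsubsection*{Case 2: $2<p\leq q<\infty$}
Put $a=(q/2)'$ and $b=(p/2)'$, so that $1<a\leq b<\infty$. We modify the model family in two ways. We smooth it in order to obtain $L^p-L^q$ bounds, and we add a further translation which makes the higher order part of a weight negligible.

Given $d$, let $H=\lceil d^{3b}\rceil$, and let $P$ be a large prime to be chosen. Apply Lemma \ref{graph} with $N$ as before, but with colours
\[
(h(S),\sigma(S))\in\{0,\dots,H-1\}\times\Z_P.
\]
Define $G$ and $T_S$ as in Section \ref{proofmain}, taking all the primes $n_v$ larger than $P$. Lemmas \ref{oneedge} and \ref{far} are unaffected, and Lemma \ref{lower} applies to each of the collections $\{S:\sigma(S)=\sigma\}$.

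Let $B$ be convolution with the uniform probability measure on the box $\prod_v\{0,\dots,\lfloor k_v/d\rfloor-1\}$. Each factor of this measure has density at most $2dH$, and has Fourier coefficients bounded by $dH/|\xi|$ for $0<|\xi|\leq n_v/2$. On the cyclic group $G\times\Z_P$ consider the family $\T'$ of convolution operators
\[
T_S'f(x,y)=BT_S\bigl[f(\cdot,y+\sigma(S))\bigr](x).
\]
We claim that if $P$ is large enough then
\begin{equation}\label{offdiag}
\|\T'\|_{p,q}^2\lesssim\Lambda P^{1/a},\qquad\text{where}\quad\Lambda=H^{1/a}d^{-2+1/a-1/b}\geq1.
\end{equation}

To see this, first let $u$ be a weight on $G$, and put $w=B^*u$. Since $|Bg|^2\leq B|g|^2$, it follows from \eqref{three} and \eqref{keybound} that
\begin{equation}\label{fibre}
\int_G|BT_Sf|^2u\leq\int_G|f(x)|^2\,\Phi[u](x,\sigma(S))\,dx,
\end{equation}
where
\[
\Phi[u](x,\sigma)=\|u\|_1+(2d+4)w^*(x)+2d^{-2}\max_SF_S^-(x)+\psi(\sigma)
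\]
and $\psi(\sigma)=\max\{\|R_Sw\|_\infty:\sigma(S)=\sigma\}$.

We have $\|w^*\|_a\lesssim\|u\|_a$ by Lemma \ref{linear}, and $\|w^*\|_\infty\lesssim(dH)^{1/a}\|u\|_a$ by H\"older's inequality. Thus $\|w^*\|_b\lesssim(dH)^{1/a-1/b}\|u\|_a$. By Lemma \ref{far} and the choice of $H$, the sum of the first three terms of $\Phi[u]$ has $L^b$ norm
\[
\lesssim(d+d^{-2}H^{1/b})(dH)^{1/a-1/b}\|u\|_a\lesssim\Lambda\|u\|_a.
\]

For the last term let $\alpha=\min\{a,2\}$. The operator $R_S$ is the projection onto the set $\Xi_S$ of characters which involve at least two variables, all of them in $S$. These sets are pairwise disjoint, because two edges share at most one vertex. As $\alpha>1$, the multiplier of $B$ has $\ell^\alpha(\Xi_S)$ norm at most a constant $C$ depending only on $d$, $H$ and $a$. By the H\"older and Hausdorff--Young inequalities,
\[
\sum_{\sigma\in\Z_P}\psi(\sigma)^{\alpha'}\leq\sum_S\|R_Sw\|_\infty^{\alpha'}\leq C^{\alpha'}\sum_S\sum_{\xi\in\Xi_S}|\widehat u(\xi)|^{\alpha'}\leq C^{\alpha'}\|u\|_a^{\alpha'}.
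\]
Since $\Z_P$ has total measure $1$, this gives $\|\psi\|_b\leq CP^{-1/\max\{b,\alpha'\}}\|u\|_a$. We choose $P$ so large that this is at most $\|u\|_a$. Altogether, $\|\Phi[u]\|_b\lesssim\Lambda\|u\|_a$.

Now let $\omega$ be a weight on $G\times\Z_P$, and put
\[
W(x,y')=\max_{y\in\Z_P}\Phi[\omega(\cdot,y)](x,y'-y).
\]
By \eqref{fibre}, $\int|T_S'f|^2\omega\leq\int|f|^2W$ for every $S$. Since $a\leq b$,
\[
\|W\|_b\lesssim\Lambda\Bigl(\sum_y\|\omega(\cdot,y)\|_a^b\Bigr)^{1/b}\leq\Lambda\Bigl(\sum_y\|\omega(\cdot,y)\|_a^a\Bigr)^{1/a}=\Lambda P^{1/a}\|\omega\|_a.
\]
This proves \eqref{offdiag}.

For the lower bound let $E_v'=\{x\in G:0\leq x_v<k_v+\lfloor k_v/d\rfloor\}$ and $E_S'=\bigcap_{v\in S}E_v'$. Then $|E_S'|\leq(1+1/d)^d|E_S|\leq3|E_S|$, and $\int_{E_S}g\leq\int_{E_S'}Bg$ for $g\geq0$. Let $\M$ be an order-preserving control of $\T'$. Testing it on $f\otimes\chi_{\{\sigma(S)\}}$, with $f\geq0$ and the weight $\chi_{E_S'\times\{0\}}$, we obtain
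\[
\frac1{|E_S|}\Bigl(\int_{E_S}T_Sf\Bigr)^2\leq3\int_{E_S'}|BT_Sf|^2\leq3\int_Gf^2\min_{v\in S}\M\chi_{E_v'\times\{0\}}(\cdot,\sigma(S)).
\]
Apply Lemma \ref{lower} for each $\sigma\in\Z_P$ and average over $\sigma$. We find a vertex $v$ with $\int\M\chi_{E_v'\times\{0\}}\geq1/(36d)$.

It follows that the family $(\Lambda P^{1/a})^{-1/2}\T'$, whose $\|\cdot\|_{p,q}$ norm is bounded independently of $d$, is $(\varepsilon,\kappa)$-spreading with
\[
\varepsilon=\frac2{HP},\qquad\kappa=\frac1{36d\Lambda P^{1/a}}.
\]
Since $\kappa\varepsilon^{-1/a}\gtrsim d^{1-1/a+1/b}\to\infty$ as $d\to\infty$, Proposition \ref{transfer} applies with $s=a$. It provides an $L^p-L^q$ multiplier none of whose order-preserving controls maps $L^{(q/2)'}$ into $L^1_{\mathrm{loc}}$, let alone into $L^{(p/2)'}$.\qed

\end{document}
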